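\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}

\begin{document}

\title{A short proof for token sliding on interval graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briański, Felsner, Hodor, and Micek proved that whenever token sliding can turn one independent set of size $k$ into another in an $n$-vertex interval graph, $\Oh(k\cdot n^2)$ moves suffice, and such moves can be found in polynomial time. We give a short, self-contained proof of this theorem. It consists of a local test, which certifies that all tokens are as far to the left as they can ever get, and a single loop, which pushes one token at a time until the test is passed.
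\end{abstract}

\maketitle

\section{Introduction}

Consider a graph $G$ with a token on each vertex of an independent set of size $k$. A \emph{move} slides one token along an edge so that the tokens again occupy an independent set of size $k$. The \emph{reconfiguration graph} $R_k(G)$ has one vertex for each independent set of size $k$, and an edge between any two sets that are one move apart. A list of moves leading from $I$ to $J$ is a \emph{reconfiguration sequence}, and if one exists, then $I$ and $J$ are \emph{reconfigurable}.

Deciding whether two given sets are reconfigurable is PSPACE-complete already for planar graphs, by a result of Hearn and Demaine~\cite{HD05}, and for split graphs, by a result of Belmonte et al.~\cite{BKLMOS21}. On the other hand, polynomial time algorithms are known for trees~\cite{DDF15}, claw-free graphs~\cite{BKW14}, and block graphs~\cite{FP24}. Nishimura~\cite{N18} gives an overview of the area.

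For interval graphs, the first polynomial time decision procedure is due to Bonamy and Bousquet~\cite{BB17}. It came with no polynomial bound on the number of moves. Such a bound, $\Oh(k\cdot n^2)$ for graphs with $n$ vertices, was obtained by Briański, Felsner, Hodor, and Micek~\cite{BFHM21}, who also constructed instances that need $\Omega(k^2\cdot n)$ moves. More recently, Nived and Francis~\cite{NF26} showed that for $k=2$ at most $4n$ moves are needed in any graph. For general $k$, we know of no proof of the $\Oh(k\cdot n^2)$ bound other than the original one.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{BFHM21}, in the following explicit form.

\begin{theorem}\label{thm:main}
For every interval graph $G$ with $n$ vertices and every integer $k\geq1$, each component of $R_k(G)$ has diameter less than $6kn^2$.

Furthermore, given $G$ and independent sets $I$ and $J$ of size $k$, one can in polynomial time either find a reconfiguration sequence from $I$ to $J$ with fewer than $6kn^2$ moves, or determine that $I$ and $J$ are not reconfigurable.
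\end{theorem}

Several ingredients come from earlier work. Bonamy and Bousquet~\cite{BB17} observed that tokens keep their order on the line, and they worked with extreme positions of tokens and with the subgraph lying between two intervals. From~\cite{BFHM21} we take the target of the algorithm, which is one of their \emph{extreme sets}. We also take from there the idea of recording left and right positions of the tokens, together with a pointer that steps back whenever a record improves.

The difference lies in what is maintained. The algorithm in~\cite{BFHM21} pushes two consecutive tokens apart, and its invariant says that an initial segment of the tokens is extreme within a whole component of an auxiliary reconfiguration graph. Maintaining this global property takes a lemma for splicing reconfiguration sequences, a separate analysis of one and of two tokens, and inductive proofs that extreme sets are reachable, that the records are monotone, and that the invariant survives.

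We look instead at both extremes of a \emph{single} token, and require only that they be the two ends of one component of an induced subgraph of $G$. This condition involves four intervals, so it is easy to see which steps preserve it. Once it holds for all tokens, a check of one move shows that no token can ever leave its component (Lemma~\ref{lem:test}; compare the arguments for two tokens in~\cite{BFHM21,NF26}). None of the auxiliary results listed above is then needed. We do not narrow the gap between $k^2\cdot n$ and $k\cdot n^2$.

\section{Preliminaries}

Throughout, $G$ is an interval graph with $n$ vertices. Its vertices are closed intervals on the real line with all endpoints distinct, and two of them are adjacent when they meet. Such a representation can be computed from $G$ in polynomial time~\cite{BL76}; this is the only outside result we use. We identify a component of a graph with its vertex set.

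We write $u\prec v$ if the interval $u$ ends before $v$ starts. We fix two dummy intervals $\bot$ and $\top$, which are not vertices of $G$, such that $\bot\prec v\prec\top$ for every vertex $v$. For intervals $x$ and $y$, let $G(x,y)$ be the subgraph of $G$ induced by the vertices $v$ with $x\prec v\prec y$.

For a non-empty set $C$ of vertices, $\first(C)$ is the member of $C$ that ends first, and $\last(C)$ is the member that starts last. Thus, for every $v\in C$ and every interval $u$,
\begin{equation}\label{eq:ends}
v\prec u\ \Longrightarrow\ \first(C)\prec u,
\qquad\qquad
u\prec v\ \Longrightarrow\ u\prec\last(C).
\end{equation}

An independent set of size $k$ is written as a tuple $(a_1,\dots,a_k)$ with $a_1\prec\dots\prec a_k$, and we put $a_0=\bot$ and $a_{k+1}=\top$. \emph{Token $i$} is the token on $a_i$.

\begin{observation}\label{obs:move}
The neighbors of $(a_1,\dots,a_k)$ in $R_k(G)$ are exactly the tuples obtained by replacing one entry $a_i$ with a neighbor of $a_i$ in $G(a_{i-1},a_{i+1})$.
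\end{observation}

\begin{proof}
Let $v$ be a neighbor of $a_i$ in $G$. If $a_{i-1}\prec v\prec a_{i+1}$, then $v$ is disjoint from all entries other than $a_i$, so the move from $a_i$ to $v$ is allowed. Conversely, if the move is allowed, then $v$ is disjoint from $a_{i-1}$ and $a_{i+1}$. Since $v$ meets $a_i$, it lies between them.
\end{proof}

In particular, while the other tokens stand still, token $i$ can follow a path to any vertex in its component of $G(a_{i-1},a_{i+1})$. We call this a \emph{push}. A push consists of fewer than $n$ moves.

\section{Upper bound: One token at a time}

For a component $\calK$ of $R_k(G)$, let $L(\calK)$ be the tuple whose $i$-th entry is
\[
\first\bigl(\{\,b_i : (b_1,\dots,b_k)\in\calK\,\}\bigr).
\]
We will show that every member of $\calK$ can be turned into $L(\calK)$ by fewer than $3kn$ pushes. Theorem~\ref{thm:main} follows quickly from this.

We start with the test that recognizes $L(\calK)$. Consider vertices $\ell_1,\dots,\ell_k$ and $r_1,\dots,r_k$, and put $\ell_0=\bot$ and $r_{k+1}=\top$. An index $i\in\{1,\dots,k\}$ is \emph{settled} if the graph $G(\ell_{i-1},r_{i+1})$ has a component $C_i$ with
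\[
\ell_i=\first(C_i)\qquad\text{and}\qquad r_i=\last(C_i).
\]
Whether $i$ is settled depends only on $\ell_{i-1}$, $\ell_i$, $r_i$, and $r_{i+1}$.

\begin{lemma}\label{lem:test}
Suppose that $(\ell_1,\dots,\ell_k)$ belongs to a component $\calK$ of $R_k(G)$ and that all indices are settled. Then $(\ell_1,\dots,\ell_k)=L(\calK)$.
\end{lemma}

\begin{proof}
We claim that every $(b_1,\dots,b_k)\in\calK$ satisfies $b_i\in C_i$ for all $i$. This is true of $(\ell_1,\dots,\ell_k)$, so it is enough to show that a move preserves it. Suppose that it is true of $(b_1,\dots,b_k)$ and that token $i$ moves from $b_i$ to $v$. By Observation~\ref{obs:move}, we have $b_{i-1}\prec v\prec b_{i+1}$. Applying~\eqref{eq:ends} to $b_{i-1}\in C_{i-1}$ and to $b_{i+1}\in C_{i+1}$ gives
\[
\ell_{i-1}\prec v\prec r_{i+1},
\]
where the first relation is trivial for $i=1$ and the second is trivial for $i=k$. So $v$ is a vertex of $G(\ell_{i-1},r_{i+1})$. It is adjacent to $b_i\in C_i$, and hence $v\in C_i$. This proves the claim.

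Thus the positions of token $i$ in the members of $\calK$ all lie in $C_i$, and they include $\ell_i=\first(C_i)$. Therefore $\ell_i$ is the $i$-th entry of $L(\calK)$.
\end{proof}

Algorithm~\ref{alg:settle} settles the indices from left to right. If token $j$ cannot be pushed any further right, it is pushed left and $j$ becomes settled. Otherwise it is pushed right. This gives more room to token $j-1$, so the algorithm goes back to that token.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Function{Settle}{$G,k,A$}
  \State place the tokens on $A$
  \State $(r_1,\dots,r_k):=A$; \ $\ell_0:=\bot$; \ $r_{k+1}:=\top$; \ $j:=1$
  \While{$j\leq k$}\label{line:loop}
    \State $C:=$ the component of $G(\ell_{j-1},r_{j+1})$ containing $r_j$
    \If{$r_j=\last(C)$}\Comment{forward step}
      \State $\ell_j:=\first(C)$; \ push token $j$ to $\ell_j$
      \State $j:=j+1$
    \Else\Comment{backward step}
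      \State $r_j:=\last(C)$; \ push token $j$ to $r_j$
      \If{$j>1$}
        \State push token $j-1$ to $r_{j-1}$\label{line:back}
        \State $j:=j-1$
      \EndIf
    \EndIf
  \EndWhile
  \State \Return $(\ell_1,\dots,\ell_k)$ and the list of moves made
\EndFunction
\end{algorithmic}
\caption{}
\label{alg:settle}
\end{algorithm}

\begin{lemma}\label{lem:algorithm}
Let $A$ belong to a component $\calK$ of $R_k(G)$. Then $\textsc{Settle}(G,k,A)$ stops after fewer than $3kn$ pushes, and it returns $L(\calK)$ together with a reconfiguration sequence from $A$ to $L(\calK)$.
\end{lemma}

\begin{proof}
We show that all pushes are possible, and that at each visit to line~\ref{line:loop}
\begin{equation}\label{eq:invariant}
\text{the tokens are on $(\ell_1,\dots,\ell_{j-1},r_j,\dots,r_k)$, and all indices $i<j$ are settled.}
\tag{$\star$}
\end{equation}
This holds at the first visit. Assume that it holds at the start of an iteration. Then token $j$ is on $r_j$, between $\ell_{j-1}$ and $r_{j+1}$. So $C$ is well defined, and token $j$ can be pushed to any vertex of $C$.

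A forward step puts token $j$ on $\ell_j$ and makes $j$ settled, with $C_j=C$. Smaller indices stay settled, as their conditions do not involve $\ell_j$. Hence~\eqref{eq:invariant} holds for $j+1$.

A backward step replaces $r_j$ with $r_j'=\last(C)$ and puts token $j$ there. If $j=1$, then~\eqref{eq:invariant} clearly still holds, so let $j>1$. Since $j-1$ was settled, there is a path from $\ell_{j-1}$ to $r_{j-1}$ in $G(\ell_{j-2},r_j)$. By~\eqref{eq:ends}, this path also lies in $G(\ell_{j-2},r_j')$, so the push in line~\ref{line:back} is possible. Indices $i<j-1$ stay settled, as their conditions do not involve $r_j$. Hence~\eqref{eq:invariant} holds for $j-1$.

Next we count the steps. The vertices $r_1,\dots,r_k$ change only in backward steps, and each such step replaces one of them with a vertex that starts strictly later. So there are at most $k(n-1)$ backward steps. The pointer $j$ starts at $1$ and never exceeds $k+1$. It rises by one in a forward step and drops by at most one in a backward step. So there are at most $k+k(n-1)=kn$ forward steps. The number of pushes is therefore at most $kn+2k(n-1)<3kn$.

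The algorithm stops with $j=k+1$. By~\eqref{eq:invariant}, the tokens have then moved from $A$ to $(\ell_1,\dots,\ell_k)$, so this tuple belongs to $\calK$, and all indices are settled. By Lemma~\ref{lem:test}, the tuple is $L(\calK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:settle} on $I$ and on $J$. By Lemma~\ref{lem:algorithm}, each run makes fewer than $3kn^2$ moves and ends at a set that depends only on the component of its input. So if the two final sets differ, then $I$ and $J$ are not reconfigurable. If they coincide, then the moves of the first run, followed by the moves of the second run undone in reverse order, lead from $I$ to $J$ in fewer than $6kn^2$ moves. This also gives the bound on the diameter. Finally, each run has fewer than $2kn\leq 2n^2$ iterations, and an iteration takes at most three breadth-first searches in induced subgraphs of $G$. So the running time is polynomial.
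\end{proof}

\end{document}
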